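\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm d}

\title[The intrinsic gradient estimate in obstacle problems]
{A direct proof of the intrinsic gradient estimate in evolutionary obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the optimal interior $C^{1,\omega}$ estimate of Kim and Nystr\"om for obstacle problems of evolutionary $p$-Laplace type, $p>2$. The proof is one induction over nested intrinsic cylinders, stopped when a cylinder misses the contact set. It uses no compactness argument, no Cauchy problem and no earlier regularity result for obstacle problems. It also shows that, below a universal exponent, the estimate holds without a bound on the second derivatives of the vector field.
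\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $p>2$, and let $\cO=\Omega\times(0,T)\subset\R^{n+1}$ be a bounded cylindrical domain. We consider the operator
\[
Hu\equiv\ddiv a(Du)-u_t,
\]
where $a\in C^1(\R^n;\R^n)$ satisfies, for some $0<\nu\le L$, $s\ge0$ and all $z,\xi\in\R^n$,
\begin{equation}\label{asp}
\begin{cases}
|a(z)|+(|z|^2+s^2)^{\frac12}|\partial_za(z)|\le L(|z|^2+s^2)^{\frac{p-1}2},\\[2pt]
\langle\partial_za(z)\xi,\xi\rangle\ge\nu(|z|^2+s^2)^{\frac{p-2}2}|\xi|^2.
\end{cases}
\end{equation}
A further condition, optional in this paper, is that $a$ be $C^2$ away from the origin, with
\begin{equation}\label{aC2}
|\partial_z^2a(z)|\le L'(|z|^2+s^2)^{\frac{p-3}2},\qquad z\ne0.
\end{equation}
Both conditions hold for $a(z)=|z|^{p-2}z$. For a continuous obstacle $\psi$, we study
\begin{equation}\label{obs}
\max\{Hu,\psi-u\}=0\quad\text{in }\cO.
\end{equation}
Kim and Nystr\"om \cite[Theorem 1.4]{KN} proved that $u$ inherits the pointwise $C^{1,\omega}$ regularity of $\psi$, measured in full intrinsic cylinders, whether or not $u$ touches $\psi$ at the point. Our purpose is to give a simpler proof of this theorem. We first recall their setting.

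\subsection{Moduli of continuity and intrinsic cylinders}
We fix a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, $\omega(1)=1$ and
\begin{equation}\label{omega}
\omega(R)\le A(R/r)^\alpha\omega(r),\qquad 0<r\le R,
\end{equation}
where $A\ge1$ and $\alpha>0$. No Dini condition is imposed. For $r,\mu>0$ we write
\[
Q_r(\mu)\equiv B_r\times(-\mu^{2-p}r^2,\mu^{2-p}r^2),\qquad Q_r\equiv Q_r(1).
\]
Thus $Q_r(\mu)$ shrinks as $\mu$ grows. Affine functions are always independent of time.

\subsection{Function spaces}

\begin{definition}\label{def}
Let $f$ be continuous in $\cO\supset(x_0,t_0)+Q_{\bar r}(\bar\mu)$. For an affine function $\ell$ and a number $\Lambda>0$, consider the estimate
\begin{equation}\label{approx}
|f-\ell|\le\Lambda r\omega(r)\quad\text{in }(x_0,t_0)+\bigl(Q_r(\Lambda\vp(r))\cap Q_{\bar r}(\bar\mu)\bigr),\quad 0<r<\bar r,
\end{equation}
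where $\vp(r)\equiv\max\{\omega(r),\omega(\bar r)(|D\ell|+s)/\bar\mu\}$. If it holds for some $\ell$ with $|D\ell|+s\le\bar\mu$, we write
\[
f\in\tilde C_s^{1,\omega}(x_0,t_0;\bar r,\bar\mu)\quad\text{and}\quad[f]_{\tilde C_s^{1,\omega}(x_0,t_0;\bar r,\bar\mu)}\le\Lambda.
\]
For $E\subset\cO$, we write $f\in\tilde C_s^{1,\omega}(E)$ if there is $\Lambda$ such that each $(x_0,t_0)\in E$ admits an affine $\ell$ with
\[
|f-\ell|\le\Lambda r\omega(r)\quad\text{in }E\cap\bigl((x_0,t_0)+Q_r(\Lambda\max\{\omega(r),|D\ell|+s\})\bigr),\quad r>0.
\]
\end{definition}

Both estimates persist when $\Lambda$ increases, and both force $\ell(x_0)=f(x_0,t_0)$. In \cite[Definition 1.1]{KN}, \eqref{approx} is imposed on the upper and lower half-cylinders separately, and the two constants are combined by a minimum. We read this as a maximum, since the two-sided bound is what is assumed and proved there; see \cite[Corollary 1.5 and Proposition 8.2]{KN}.

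\subsection{Main results}
As in \cite{KN}, let $\alpha_h$ be the exponent in the classical gradient H\"older estimate for $Hv=0$. Let $\alpha_0$ be the De Giorgi--Nash--Moser exponent fixed in Section \ref{sec:prelim}. Both depend only on $n,p,\nu,L$. Set
\[
\beta\equiv\alpha_h\ \text{ if \eqref{aC2} is assumed},\qquad
\beta\equiv\min\{\alpha_h,\alpha_0\}\ \text{ otherwise}.
\]
Constants depend on $L'$ only in the first case.

\begin{theorem}[Interior estimate]\label{thm:main}
Assume \eqref{asp}, and \eqref{omega} with $\alpha\in(0,\beta)$. Let $u$ solve \eqref{obs}, and suppose that, for some $\bar r,\bar\mu>0$,
\[
[\psi]_{\tilde C_s^{1,\omega}(x_0,t_0;\bar r,\bar\mu)}\le\frac{\bar\mu}{\omega(\bar r)},\qquad
|u-u(x_0,t_0)|\le\bar\mu\bar r\quad\text{in }(x_0,t_0)+Q_{\bar r}(\bar\mu)\subset\cO.
\]
Then $Du(x_0,t_0)$ exists, and $f=u$ satisfies \eqref{approx} with
\[
\ell(x)=u(x_0,t_0)+Du(x_0,t_0)\cdot(x-x_0),\qquad\Lambda=\frac{\lambda\bar\mu}{\omega(\bar r)},
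\]
where $\lambda\equiv\lambda(n,p,\nu,L,L',A,\alpha)$. In particular, if $|Du(x_0,t_0)|+s\le\bar\mu$, then
\[
[u]_{\tilde C_s^{1,\omega}(x_0,t_0;\bar r,\bar\mu)}\le\frac{\lambda\bar\mu}{\omega(\bar r)}.
\]
\end{theorem}

\begin{corollary}[Estimate across free boundaries]\label{cor}
Assume \eqref{asp}, and \eqref{omega} with $\alpha\in(0,\beta)$. If $u$ solves \eqref{obs} and $\psi\in\tilde C_s^{1,\omega}(\cO)$, then $u\in\tilde C_s^{1,\omega}(E)$ for every compact $E\subset\cO$.
\end{corollary}

\begin{remark}
Under \eqref{aC2}, Theorem \ref{thm:main} contains \cite[Theorem 1.4]{KN}, with the same range $\alpha<\alpha_h$ and the same dependence of the constant. Corollary \ref{cor} is the interior assertion of \cite[Theorem 1.17]{KN}. Without \eqref{aC2}, the estimate indicated in \cite[Remark 8.3]{KN} replaces $\omega(r)$ by $\omega(r^\gamma)$ for some $\gamma<1$. Theorem \ref{thm:main} avoids this loss when $\alpha<\min\{\alpha_h,\alpha_0\}$. The further results of \cite{KN}, on exponents up to $2/(p-2)$ at contact points and on the initial layer, are neither used nor reproved here.
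\end{remark}

\subsection{Proofs: stopping at the last contact scale}
Let $\ell_0$ approximate $\psi$ at the reference point. We follow the oscillation of $u-\ell_0$ along cylinders centered at that point. In each cylinder, $u$ is close to a solution $v$ of $Hv=0$ that lies almost above $\ell_0$. If the next cylinder contains a contact point, then $v$ almost touches $\ell_0$ there, so its tangent plane is close to $\ell_0$ and the oscillation decays. If it contains none, then $u$ itself solves the equation there, and we stop.

Two lemmas on $Hv=0$ handle both alternatives. The first bounds the oscillation of $Dv$ on time slices linearly in the distance from $v$ to an affine function. The second turns a bound on slices into a bound on a whole intrinsic cylinder, forward as well as backward in time. The slope of the approximating function changes at most once, which is why no Dini condition appears.

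\subsection{Organization of the paper}
Section \ref{sec:lit} compares the argument with earlier work, and Section \ref{sec:prelim} states the classical results we quote. Section \ref{sec:grad} proves the two lemmas, Section \ref{sec:contact} carries out the induction, and Section \ref{sec:final} concludes.

\section{Earlier work and our contribution}\label{sec:lit}

Gradient regularity in the stationary $p$-obstacle problem was studied by Lindqvist \cite{Lin}, and the optimal growth at free boundary points by Andersson, Lindgren and Shahgholian \cite{ALS}. For \eqref{obs}, Kuusi, Mingione and Nystr\"om \cite{KMN} obtained sharp H\"older and Lipschitz estimates without assumptions on $\psi_t$. The geometry of Definition \ref{def} and the corresponding estimate are due to Kim and Nystr\"om \cite{KN}, whose proof is the only earlier one we know.

That proof runs through Sections 4--8 of \cite{KN}. It treats solutions without obstacle, contact points, and the initial layer, the last in order to pass forward in time. Each has a degenerate and a nondegenerate case, and four of these six cases are settled by compactness. The tools include the Lipschitz estimates of \cite{KMN}, the strong minimum principle, parabolic $G$-convergence, and uniqueness for degenerate and linear Cauchy problems. The estimates are then joined by comparing intrinsic distances based at different points. Our proof needs none of these tools and no joining step. The three classical results we quote are also used in \cite{KN}.

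Several ideas are borrowed. Lemma \ref{lem:replace} is the comparison construction of \cite{KMN,KN}. Linearization around a nondegenerate slope, which we confine to Lemma \ref{lem:flat}, is used in \cite{DF,ALS,KN}. Controlling time variation through spatial averages is a standard device, used in \cite[Lemma 5.4]{KN}. Lemma \ref{lem:slice} applies it to the gradient as well, and so quantifies the observation in \cite[Lemma 5.2]{KN} that a solution affine on each slice is stationary. The use of nonnegativity to control a slope appears, in the blow-up limit, in \cite[Lemma 6.6]{KN}. Iterations over gradient-dependent cylinders occur, without obstacle, in \cite{ASRT}, and distinguishing balls by whether they meet the contact set is familiar from elliptic obstacle problems. Our contribution is to put these ideas in a form in which one induction covers every reference point, every slope and both directions of time.

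\section{Preliminaries}\label{sec:prelim}

\subsection{Solutions and scaling}
A weak supersolution in an open set is a function $v$, locally in $L^p(W^{1,p})$, such that
\[
\iint\bigl(\langle a(Dv),D\phi\rangle-v\phi_t\bigr)\dd x\dd t\ge0
\]
for all nonnegative test functions $\phi$. Subsolutions satisfy the reverse inequality, and solutions satisfy both. All of them are taken to be continuous. A solution of \eqref{obs} is a weak supersolution $u\ge\psi$ that is a weak solution in $\{u>\psi\}$. Points where $u=\psi$ are called contact points.

The change of variables
\begin{equation}\label{scaling}
\tilde v(x,t)\equiv\frac{v(rx,\mu^{2-p}r^2t)}{\mu r},\qquad
\tilde a(z)\equiv\mu^{1-p}a(\mu z),\qquad\tilde s\equiv\frac s\mu
\end{equation}
transforms $Q_r(\mu)$ into $Q_1$ and divides gradients by $\mu$. It preserves the above notions and the constants $\nu,L,L'$.

\subsection{Classical tools}
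None of the following results involves an obstacle. For the first, see \cite{KL,KKP} and \cite[Chapter III]{DB}.

\begin{lemma}[Comparison and existence]\label{lem:comp}
Let $S\subset\{t<t_1\}$ be bounded and open. Let $v,w\in C(\overline S)$ be a weak subsolution and a weak supersolution in $S$, respectively. If $v\le w$ on $\partial S\setminus\{t=t_1\}$, then $v\le w$ in $S$. Moreover, every continuous function on the parabolic boundary $\partial_{\rm P}Q$ of $Q=Q_r(\mu)$ extends to a weak solution in $Q$ that is continuous on $\overline Q$.
\end{lemma}

We write $\|f\|_{\gamma;Q}$ for the sum of $\sup_Q|f|$ and the $\gamma$-H\"older seminorm of $f$ on $Q$ in the metric $|x-y|+|t-\tau|^{1/2}$. The next result is the gradient estimate of DiBenedetto and Friedman \cite{DF}, \cite[Chapters VIII and IX]{DB}. For general vector fields as in \eqref{asp}, see \cite{KM13} and \cite[Section 3]{KM14}.

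\begin{theorem}\label{thm:DF}
There are $\alpha_h\in(0,1)$ and $c$, depending only on $n,p,\nu,L$, with the following property. If $s\le1$, and $Hv=0$ and $|v|\le2$ in $Q_1$, then $\|Dv\|_{\alpha_h;Q_{7/8}}\le c$.
\end{theorem}

By scaling, every weak solution has a continuous spatial gradient. We may and do take $\alpha_h\le2/(p-2)$. In fact, traveling waves rule out exponents above $1/(p-2)$; see \cite[Remark 1.7]{KN}. Thus $\alpha(p-2)<2$ whenever $\alpha<\beta$.

Finally, we need the energy, De Giorgi--Nash--Moser and Schauder estimates for linear equations; see \cite[Chapter III]{LSU} and \cite[Chapters IV and VI]{Lie}.

\begin{theorem}\label{thm:lin}
Let $0<r<R\le1$, and let $w$ be a weak solution of $w_t=\ddiv(bDw)$ in $Q_R$, where $b$ is measurable and
\begin{equation}\label{ell}
|b|\le M,\qquad\langle b\xi,\xi\rangle\ge M^{-1}|\xi|^2\quad\text{for all }\xi\in\R^n.
\end{equation}
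Then, for some $\alpha_0\equiv\alpha_0(n,M)\in(0,1)$ and $c\equiv c(n,M,r,R)$,
\[
\|Dw\|_{L^2(Q_r)}+\|w\|_{\alpha_0;Q_r}\le c\|w\|_{L^2(Q_R)}.
\]
If also $\|b\|_{\gamma;Q_R}\le M'$ for some $\gamma\in(0,1)$, then $\sup_{Q_r}|Dw|\le c\|w\|_{L^2(Q_R)}$, where $c$ depends in addition on $\gamma$ and $M'$.
\end{theorem}

By \eqref{asp}, the matrices $\partial_za(z)$ with $\frac12\le|z|+s\le\frac32$ satisfy \eqref{ell} for some $M\equiv M(p,\nu,L)$. From now on $\alpha_0$ is the exponent belonging to this $M$.

\section{Two estimates for weak solutions}\label{sec:grad}

\subsection{The gradient on time slices}
We first make Theorem \ref{thm:DF} linear in the distance to an affine function.

\begin{lemma}\label{lem:flat}
Let $\ell$ be affine, $e>0$ and $\mu\equiv\max\{e,|D\ell|+s\}$. Suppose that $Hv=0$ in $Q_r(\mu)$ and $\osc_{Q_r(\mu)}(v-\ell)\le er$. Then, for $(x,t),(y,t)\in Q_{r/2}(\mu)$,
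\[
|Dv(x,t)-D\ell|\le c_1e,\qquad|Dv(x,t)-Dv(y,t)|\le c_1e\Bigl(\frac{|x-y|}r\Bigr)^\beta,
\]
where $c_1\equiv c_1(n,p,\nu,L,L')\ge1$.
\end{lemma}

\begin{proof}
By \eqref{scaling}, and after adding constants, we may assume that $r=\mu=1$ and $v(0,0)=\ell(0)=0$. Put $w\equiv v-\ell$. Then $|w|\le e\le1$ and $|v|\le2$, so Theorem \ref{thm:DF} gives
\begin{equation}\label{first}
\|Dw\|_{\alpha_h;Q_{7/8}}\le c.
\end{equation}
By Taylor's formula in $x$, we have $|Dw|\le e/d+cd^{\alpha_h}$ in $Q_{3/4}$ for all $d\in(0,\frac18)$. Hence there is $\varepsilon\equiv\varepsilon(n,p,\nu,L)\in(0,1)$ such that $|Dw|\le\frac12$ in $Q_{3/4}$ whenever $e<\varepsilon$. If $e\ge\varepsilon$, the lemma follows from \eqref{first}.

Let $e<\varepsilon$. Then $|D\ell|+s=1$. In $Q_{3/4}$ the gradient $Dv$ takes values in the ball $Z\equiv\{z:|z-D\ell|\le\frac12\}$, on which $\frac12\le|z|+s\le\frac32$. For $z,z'\in Z$,
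\[
a(z)-a(z')=b(z,z')(z-z'),\qquad b(z,z')\equiv\int_0^1\partial_za(\theta z+(1-\theta)z')\dd\theta,
\]
and $b(z,z')$ satisfies \eqref{ell}. Thus $w$ solves the linear equation with coefficient $b(Dv,D\ell)$ in $Q_{3/4}$, and Theorem \ref{thm:lin} gives $\|Dw\|_{L^2(Q_{2/3})}\le ce$. It follows that the difference quotients
\[
w_\xi(x,t)\equiv\frac{w(x+\xi,t)-w(x,t)}{|\xi|},\qquad0<|\xi|<\tfrac1{15},
\]
satisfy $\|w_\xi\|_{L^2(Q_{3/5})}\le ce$. They solve the linear equation with coefficient $b(Dv(x+\xi,t),Dv(x,t))$ in $Q_{3/5}$, and so $\|w_\xi\|_{\alpha_0;Q_{1/2}}\le ce$.

If \eqref{aC2} holds, then $\partial_za$ is Lipschitz on $Z$, with a constant depending only on $p$ and $L'$. By \eqref{first} the last coefficient is then H\"older continuous, uniformly in $\xi$, and Theorem \ref{thm:lin} also gives $|Dw_\xi|\le ce$ in $Q_{1/2}$. In either case, the lemma follows by letting $\xi\to0$ along the coordinate axes.
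\end{proof}

\subsection{From time slices to cylinders}
The next lemma is symmetric in time and needs no lower bound on the gradient.

\begin{lemma}\label{lem:slice}
There is $c_2\equiv c_2(n,p,L)\ge1$ with the following property. Let $Hv=0$ in $Q_r(\mu)$, let $(x_*,t_*)\in Q_r(\mu)$, and put $\ell_*(x)\equiv v(x_*,t_*)+Dv(x_*,t_*)\cdot(x-x_*)$. If
\[
|D\ell_*|+s\le2\mu\qquad\text{and}\qquad\osc_{B_r}Dv(\cdot,t)\le h\le\frac\mu{c_2}\quad\text{for all }|t|<\mu^{2-p}r^2,
\]
then $|v-\ell_*|\le c_2hr$ in $Q_r(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{scaling} we may assume that $r=\mu=1$, so that $h\le1$. Fix $\eta\in C_0^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$. Put $w\equiv v-\ell_*$ and
\[
g(t)\equiv\int w\eta\dd x,\qquad q(t)\equiv\int Dw\,\eta\dd x=-\int wD\eta\dd x.
\]
The hypothesis on slices gives
\begin{equation}\label{means}
|Dw(x,t)-q(t)|\le h,\qquad|w(x,t)-g(t)|\le2(|q(t)|+h)\quad\text{in }Q_1.
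\end{equation}
Since $w$ and $Dw$ vanish at $(x_*,t_*)$, we have $|q(t_*)|\le h$ and $|g(t_*)|\le4h$.

For $\zeta\in C_0^\infty(B_1)$, the equation and the identity $\int D\zeta\dd x=0$ yield
\[
\frac{\mathrm d}{\mathrm dt}\int w\zeta\dd x=-\int\bigl\langle a(Dv(x,t))-a(Dv(0,t)),D\zeta(x)\bigr\rangle\dd x,
\]
and the right-hand side is continuous in $t$. If $|q(t)|<1$, then $|Dv(\cdot,t)|+s\le4$ by \eqref{means}. At such times \eqref{asp} gives $|a(Dv(x,t))-a(Dv(0,t))|\le4^{p-2}Lh$. Taking $\zeta=\eta$ and $\zeta=\eta_{x_i}$, we find $c\equiv c(n,p,L)$ such that
\[
|g'(t)|+|q'(t)|\le ch\quad\text{whenever }|q(t)|<1.
\]
Let $I\subset(-1,1)$ be the maximal interval containing $t_*$ on which $|q|<1$. On $I$,
\[
|q|\le(1+2c)h,\qquad|g|\le(4+2c)h.
\]
With $c_2\equiv8+6c$ the first bound is less than $\frac12$, so $I=(-1,1)$. Now \eqref{means} gives $|w|\le c_2h$ in $Q_1$.
\end{proof}

\section{Decay in cylinders that meet the contact set}\label{sec:contact}

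We now work in normalized form. Let $\alpha<\beta$, let $u$ solve the obstacle problem in $Q_1$, and let $\ell_0$ be affine. We assume that
\begin{equation}\label{norm}
\begin{gathered}
u(0,0)=0,\qquad|u|\le1\ \text{ in }Q_1,\qquad m\equiv|D\ell_0|+s\le1,\\
|\psi-\ell_0|\le r\omega(r)\quad\text{in }Q_r(\max\{\omega(r),m\})\cap Q_1,\quad0<r<1.
\end{gathered}
\end{equation}
The origin need not be a contact point. Fix $\sigma\in(0,\frac14)$ so small that
\begin{equation}\label{sigma}
16A^{p-2}\sigma^{2-\alpha(p-2)}\le1,\qquad40c_1c_2A\sigma^{\beta-\alpha}\le1,
\end{equation}
and set, for $k\ge0$,
\[
r_k\equiv\sigma^k,\qquad e_k\equiv\sigma^{-2}\omega(r_k),\qquad\mu_k\equiv\max\{e_k,m\},\qquad G_k\equiv Q_{r_k}(\mu_k).
\]
By \eqref{omega}, $e_k\le A\sigma^{-\alpha}e_{k+1}$ and $\mu_k\le A\sigma^{-\alpha}\mu_{k+1}$. The first condition in \eqref{sigma} therefore gives
\begin{equation}\label{nest}
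G_{k+1}\subset Q_{2r_{k+1}}(\mu_{k+1})\subset Q_{r_k/2}(\mu_k)\Subset G_k\subset Q_1.
\end{equation}

\begin{proposition}\label{prop:decay}
Assume \eqref{norm}. If $k\le1$, or if $G_k$ contains a contact point, then
\begin{equation}\label{decay}
\osc_{G_k}(u-\ell_0)\le e_kr_k.
\end{equation}
\end{proposition}

The proof uses the following comparison function.

\begin{lemma}\label{lem:replace}
Let $Q=Q_r(\mu)\Subset Q_1$, and suppose that $|\psi-\ell_0|\le\delta$ in $Q$. Let $v$ solve $Hv=0$ in $Q$ with $v=u$ on $\partial_{\rm P}Q$. Then
\[
\ell_0-\delta\le v\le u\le v+2\delta\quad\text{in }Q,\qquad\osc_Q(v-\ell_0)\le\osc_Q(u-\ell_0).
\]
\end{lemma}

\begin{proof}
Affine functions are solutions, so Lemma \ref{lem:comp} gives
\[
-\delta\le\inf_Q(u-\ell_0)\le v-\ell_0\le\sup_Q(u-\ell_0).
\]
It also gives $v\le u$, as $u$ is a supersolution. At contact points in $Q$ we have $u\le\ell_0+\delta\le v+2\delta$, and $u=v$ on $\partial_{\rm P}Q$. Comparison in $Q\cap\{u>\psi\}$, where $u$ is a solution, yields $u\le v+2\delta$ there as well.
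\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
The cases $k=0,1$ hold because, by \eqref{sigma} and \eqref{omega},
\[
\osc_{Q_1}(u-\ell_0)\le4\le A^{-1}\sigma^{\alpha-1}\le e_1r_1\le e_0r_0.
\]
Let $k\ge1$, and let $(x_*,t_*)\in G_{k+1}$ be a contact point. It also lies in $G_k$, so \eqref{decay} holds for $k$ by induction. Write
\[
\rho\equiv r_{k+1},\qquad\delta\equiv r_k\omega(r_k)=\sigma e_k\rho,\qquad h\equiv4c_1\sigma^\beta e_k.
\]
By these definitions and the second condition in \eqref{sigma},
\begin{equation}\label{small}
\delta\le h\rho,\qquad10c_2h\le e_{k+1}\le\mu_{k+1}.
\end{equation}
By \eqref{norm}, Lemma \ref{lem:replace} applies in $G_k$ with this $\delta$. Let $v$ be the resulting solution. Since $\osc_{G_k}(v-\ell_0)\le e_kr_k$, Lemma \ref{lem:flat} and \eqref{nest} give
\begin{equation}\label{slices}
\osc_{B_{2\rho}}Dv(\cdot,t)\le h\quad\text{for }|t|<\mu_{k+1}^{2-p}\rho^2.
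\end{equation}

The function $f\equiv v(\cdot,t_*)-\ell_0+\delta$ is nonnegative in $B_{2\rho}$. Moreover $f(x_*)\le2\delta$, because $v\le u=\psi$ at $(x_*,t_*)$. Moving a distance $\rho$ from $x_*$ in the direction of $-Df(x_*)$, we obtain from \eqref{slices} that
\[
0\le2\delta-\rho|Df(x_*)|+h\rho.
\]
Hence the tangent function $\ell_*$ of $v$ at $(x_*,t_*)$ satisfies
\[
|D\ell_*-D\ell_0|\le3h,\qquad|D\ell_*|+s\le m+3h\le2\mu_{k+1}.
\]
By \eqref{small} and \eqref{slices}, Lemma \ref{lem:slice} applies in $G_{k+1}$ and gives $|v-\ell_*|\le c_2h\rho$ there. Writing $u-\ell_0=(u-v)+(v-\ell_*)+(\ell_*-\ell_0)$, we conclude that
\[
\osc_{G_{k+1}}(u-\ell_0)\le2\delta+2c_2h\rho+6h\rho\le10c_2h\rho\le e_{k+1}r_{k+1}.\qedhere
\]
\end{proof}

\section{The estimate across free boundaries}\label{sec:final}

\subsection{The normalized estimate}

\begin{proposition}\label{prop:main}
Assume \eqref{norm}. There are a linear function $\ell$ and a constant $\lambda\equiv\lambda(n,p,\nu,L,L',A,\alpha)$ such that, with $\vp(r)\equiv\max\{\omega(r),|D\ell|+s\}$,
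\[
|u-\ell|\le\lambda r\omega(r)\quad\text{in }Q_r(\lambda\vp(r))\subset Q_1,\qquad0<r<1.
\]
\end{proposition}

\begin{proof}
Below, $C$ denotes constants depending only on $n,p,\nu,L,L',A,\alpha$. The constant $\lambda$ is chosen last, large in terms of these.

Let $K$ be the least $k\ge1$ such that $G_{k+1}$ contains no contact point, with $K=\infty$ if there is no such $k$. By Proposition \ref{prop:decay}, \eqref{decay} holds for every integer $0\le k\le K$. If $K=\infty$, set $\varrho\equiv0$ and $\ell(x)\equiv D\ell_0\cdot x$. If $K<\infty$, set
\[
\varrho\equiv r_{K+1},\qquad e\equiv e_K/\sigma\le C\omega(\varrho),\qquad\mu\equiv\max\{e,m\}.
\]
In this case $Q_\varrho(\mu)\subset G_{K+1}\subset G_K$, so in $Q_\varrho(\mu)$ we have $Hu=0$ and $\osc(u-\ell_0)\le e_Kr_K=e\varrho$. Thus Lemma \ref{lem:flat} applies to $u$ itself, and we set $\ell(x)\equiv Du(0,0)\cdot x$. In both cases
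\begin{equation}\label{slope}
|D\ell-D\ell_0|\le C\omega(\varrho),\qquad\text{and hence}\qquad m\le C\vp(\varrho).
\end{equation}
Since $\vp$ inherits \eqref{omega} and $\alpha(p-2)<2$, we also have
\begin{equation}\label{incl}
Q_r(\lambda\vp(r))\subset Q_R(\lambda\vp(R)/A),\qquad0<r\le R.
\end{equation}

\emph{Scales $\varrho/2<r<1$.} Let $k\le K$ be the largest index with $r_k\ge r$, so that $r_k\le2r/\sigma$. By \eqref{slope}, $\mu_k\le C\vp(r_k)$. For large $\lambda$, \eqref{incl} then gives $Q_r(\lambda\vp(r))\subset G_k$. As $u-\ell$ vanishes at the origin, \eqref{decay} and \eqref{slope} yield
\[
|u-\ell|\le e_kr_k+r|D\ell-D\ell_0|\le Cr\omega(r)\quad\text{in }Q_r(\lambda\vp(r)).
\]

\emph{Scales $0<r\le\varrho/2$.} Here $K<\infty$, and $\mu\le C\vp(\varrho/2)$ by \eqref{slope}. For large $\lambda$, \eqref{incl} gives $Q_r(\lambda\vp(r))\subset Q_{\varrho/2}(\mu)$. On every time slice of the smaller cylinder, Lemma \ref{lem:flat}, \eqref{omega} and $\alpha<\beta$ give
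\[
\osc_{B_r}Du(\cdot,t)\le C\omega(\varrho)(r/\varrho)^\beta\le C\omega(r)\equiv h.
\]
For large $\lambda$ we have $c_2h\le\lambda\vp(r)$ and $|D\ell|+s\le\lambda\vp(r)$. Lemma \ref{lem:slice}, applied at the origin, now gives $|u-\ell|\le c_2hr\le Cr\omega(r)$ in $Q_r(\lambda\vp(r))$.

Taking also $\lambda\ge C$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Translate $(x_0,t_0)$ to the origin, subtract $u(x_0,t_0)$ from $u$ and $\psi$, and apply \eqref{scaling} with $(r,\mu)=(\bar r,\bar\mu)$. The modulus $\tilde\omega(r)\equiv\omega(\bar rr)/\omega(\bar r)$ satisfies \eqref{omega} with the same $A$ and $\alpha$. For any $\lambda>0$, the estimate \eqref{approx} with $\Lambda=\lambda\bar\mu/\omega(\bar r)$ becomes
\[
|\tilde f-\tilde\ell|\le\lambda r\tilde\omega(r)\quad\text{in }Q_r\bigl(\lambda\max\{\tilde\omega(r),|D\tilde\ell|+\tilde s\}\bigr)\cap Q_1,\quad0<r<1.
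\]
Taking $f=\psi$ and $\lambda=1$, we see that the hypotheses of the theorem become \eqref{norm}. Proposition \ref{prop:main} then gives \eqref{approx} for $f=u$. Restricting it to $t=t_0$ shows that $u(\cdot,t_0)$ is differentiable at $x_0$, with tangent function $\ell$. \qed

\subsection{Proof of Corollary \ref{cor}}
Fix $\bar r\le1$ with $E+Q_{\bar r}\Subset\cO$, and let $(x_0,t_0)\in E$. Let $\Lambda\ge1$ and $\ell_0$ be the constant and the affine function given by $\psi\in\tilde C_s^{1,\omega}(\cO)$, and put $\vp_0(r)\equiv\max\{\omega(r),|D\ell_0|+s\}$. Define $N\ge1$ by $N^{2-\alpha(p-2)}=(A\Lambda)^{p-2}$. By \eqref{omega}, $Q_r(\vp_0(r))\subset Q_{Nr}(\Lambda\vp_0(Nr))$, and so
\[
|\psi-\ell_0|\le A\Lambda N^{1+\alpha}r\omega(r)\quad\text{in }\cO\cap\bigl((x_0,t_0)+Q_r(\vp_0(r))\bigr).
\]
Both $u$ and $\psi$ are bounded on $E+Q_{\bar r}$, and the last display with $r=\bar r$ bounds $|D\ell_0|$ uniformly. Hence Theorem \ref{thm:main} applies at all points of $E$ with one large $\bar\mu\ge1$. Since $\omega(\bar r)/\bar\mu\le1$, it gives the required estimate for $r<\bar r$, and with it a uniform bound for $|Du|$ on $E$. For $r\ge\bar r$ the estimate follows because $u-\ell$ is uniformly bounded on $E$. \qed

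\end{document}
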